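\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\om}{\omega}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Log-H\"older spectral estimates for substitutions]{A short proof of log-H\"older spectral estimates for substitution $\Z$-actions}
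\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper gives a short proof of a theorem of Bufetov, Marshall-Maldonado and Solomyak: if a primitive aperiodic substitution is weakly mixing and its matrix has no eigenvalue of modulus one, then the spectral measures of cylindrical functions of mean zero are log-H\"older regular, uniformly on the circle. The original theorem also requires the characteristic polynomial to be irreducible over the rationals; Theorem~\ref{th:main} does not. The proof rests on one arithmetic lemma, which places every approximate eigenvalue exponentially close to a true one, and on one recursive inequality for twisted averages.
\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the rate of weak mixing for substitution automorphisms. Weak mixing means that the spectral measure of a function of mean zero has no atoms. To make this quantitative, one looks for a bound on the measure of a short arc which does not depend on the position of the arc.

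Bufetov and Solomyak \cite{BS} obtained log-H\"older bounds for self-similar suspension flows over substitutions. For the $\Z$-action itself such bounds are due to Bufetov, Marshall-Maldonado and Solomyak \cite[Theorem 2.2]{BMS}, who assume that the substitution matrix has an irreducible characteristic polynomial and no eigenvalues on the unit circle. Eigenvalues on the circle lead to different questions, which we do not consider; see \cite{Moll} for the Chacon map, and \cite{BMS,MS} for Salem substitutions.

Our results are as follows. Theorem~\ref{th:main} is the log-H\"older theorem of \cite{BMS} with the irreducibility assumption removed. To our knowledge this extension is new. Theorem~\ref{th:qwm} gives the corresponding rate of weak mixing. The main purpose, however, is the proof, which is given in full in Sections~\ref{sec:approx} and~\ref{sec:proof}. Apart from textbook facts, it quotes only Host's qualitative criterion for eigenvalues, which is also the starting point of \cite{BMS}.

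Two devices account for the simplification. The first is Lemma~\ref{lem:key}, where the vanishing of the $2\times2$ minors of a pair of vectors turns an approximate eigenvalue into an exact one. Weak mixing then leaves $\om=0$ as the only exceptional spectral parameter. The second is to work with the largest twisted average over the words $\zeta^n(a)$. This quantity is non-increasing in $n$, so the parameters near zero and those away from zero are covered by a single recursion, inequality \eqref{eq:rec}.

\section{Statement of results}

\subsection{Background}
We refer to \cite{Queff} for the facts recalled in this paragraph. Let $\zeta$ be a substitution on an alphabet $\Ak$ with $d\ge2$ letters. For a word $w$, write $|w|$ for its length and $\ell(w)\in\Z^d$ for the vector that counts its letters. The substitution matrix $\Sf$ is defined by $\ell(\zeta(w))=\Sf\ell(w)$. We assume that $\zeta$ is \emph{primitive}, that is, some power of $\Sf$ is positive. A word is \emph{admissible} if it occurs in some $\zeta^n(a)$, $a\in\Ak$. The sequences in $\Ak^\Z$ all of whose words are admissible form a space $X_\zeta$, on which the shift $T$ has a unique invariant probability measure $\mu$. The substitution is \emph{aperiodic} if $X_\zeta$ is infinite. If $\theta>1$ is the Perron--Frobenius eigenvalue of $\Sf$, then there are $C>1$ and $\rho\in(0,1)$ such that
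\begin{equation}\label{eq:PF}
C^{-1}\theta^n\le|\zeta^n(a)|\le C\theta^n,\qquad
\left|\frac{\ell(\zeta^n(a))_b}{|\zeta^n(a)|}-\mu\{x_0=b\}\right|\le C\rho^n
\end{equation}
for all $a,b\in\Ak$ and $n\ge0$.

Put $Uf=f\circ T$. For $f,g\in L^2(X_\zeta,\mu)$ the spectral measure $\sig_{f,g}$ on $\T=\R/\Z$ is given by
\[
\langle U^kf,g\rangle=\int_\T e^{2\pi ikt}\,d\sig_{f,g}(t),\qquad k\in\Z,
\]
and $\sig_f=\sig_{f,f}$. As in \cite{BMS}, a \emph{cylindrical function} is a function of the coordinate $x_0$; we regard it also as a function on $\Ak$. For a vector $\bz$, we denote by $\|\bz\|$ its $\ell^\infty$ norm and by $\|\bz\|_\T$ its distance to the nearest integer vector. The same notation is used for real numbers, and matrices carry the operator norm.

\subsection{Log-H\"older regularity and the rate of weak mixing}
A nonempty word $v$ with first letter $c$ is a \emph{return word} if $vc$ is admissible. We use Host's criterion in the form given by Clark and Sadun, with all tile lengths equal to one.

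\begin{theorem}[{Host \cite{Host}; see \cite[Theorem 2.3]{CS}}]\label{th:Host}
Let $\zeta$ be primitive and aperiodic, and let $\om\in\R$. Then $e^{2\pi i\om}$ is an eigenvalue of $(X_\zeta,T,\mu)$ if and only if $\bigl\|\om|\zeta^n(v)|\bigr\|_\T\to0$ as $n\to\infty$ for every return word $v$.
\end{theorem}

Here is the main result.

\begin{theorem}\label{th:main}
Let $\zeta$ be a primitive aperiodic substitution whose matrix has no eigenvalue of modulus one. Then either $(X_\zeta,T,\mu)$ has an eigenvalue other than $1$, or there are $C_\zeta,r_0,\gam>0$, depending only on $\zeta$, such that
\begin{equation}\label{eq:main}
\sig_f(B_r(\om))\le C_\zeta\|f\|_\infty^2\,(\log(1/r))^{-\gam}
\end{equation}
for all cylindrical $f$ with $\int f\,d\mu=0$, all $\om\in[0,1)$ and all $r\in(0,r_0)$.
\end{theorem}

The same proof gives the rate of weak mixing, and so extends \cite[Theorem 2.3]{BMS}.

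\begin{theorem}\label{th:qwm}
If the system in Theorem~\ref{th:main} is weakly mixing, then there are $K_\zeta,\gam>0$ such that
\[
\frac1N\sum_{k=0}^{N-1}|\langle U^kf,g\rangle|^2\le K_\zeta\|f\|_\infty^2\|g\|_2^2\,(\log N)^{-\gam}
\]
for all cylindrical $f$ of mean zero, all $g\in L^2(X_\zeta,\mu)$ and all $N\ge2$.
\end{theorem}

\begin{remark}
A reducible example is $\zeta(0)=0111111$, $\zeta(1)=0$, whose matrix has eigenvalues $3$ and $-2$. On $\zeta^n(0)$ the quantity $2\ell_0-\ell_1$ equals $2(-2)^n$. This is unbounded but $o(|\zeta^n(0)|)$, so $\zeta$ is aperiodic. The lengths $L_n=|\zeta^n(0)|$ satisfy $L_{n+1}=L_n+6L_{n-1}$ and $L_n\equiv1\pmod 6$, so consecutive ones are coprime. If $\|\om L_n\|_\T\to0$, then the differences between $\om L_n$ and the nearest integers eventually satisfy the same recurrence. They then vanish, since both roots lie outside the unit circle, and hence $\om\in\Z$. As $0$ is a return word, the system is weakly mixing by Theorem~\ref{th:Host}.
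\end{remark}

\subsection{Comparison with earlier proofs}
The overall strategy is that of \cite{BS,BMS}. A Liouville-type inequality shows that the numbers $\om|\zeta^m(v)|$ cannot all stay near the integers for $n\le m<Kn$, and each departure from the integers produces cancellation in a twisted sum. The cancellation between two equal blocks, Lemma~\ref{lem:M}(ii) below, is the idea behind \cite[Proposition 3.5]{BS}. The rounding in Step~1 of Lemma~\ref{lem:key} is classical; compare \cite{Host}, \cite[Section 2]{CS} and \cite[Lemma 3.1]{BMS}. A related argument for self-affine tilings, which also uses an invariant splitting, appears in \cite{Marshall}.

In \cite{BMS} the parameter $\om$ is expanded along each vector of a Galois-conjugate eigenbasis, and a separation estimate is applied to the resulting polynomials. Their coefficients have a common denominator $q$. This leads to four cases, and to a bound which degenerates near $q^{-1}\Z$. That bound is then glued to separate estimates at the points of $q^{-1}\Z$, the one at zero coming from Adamczewski's discrepancy theorem \cite{Adam}. Twisted sums are controlled by the product estimate of \cite{BS}, which is proved with matrix Riesz products and the prefix-suffix decomposition. None of these steps is needed here, and the Pisot case does not have to be set aside.

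\subsection{Scheme of the proof}
Both theorems follow in a few lines from a bound on the twisted Birkhoff sums
\[
S_N^x(f,\om)=\sum_{j=0}^{N-1}e^{-2\pi ij\om}f(T^jx)
\]
which is uniform in $x$ and in $\om$, including $\om=0$.

\begin{prop}\label{prop:twisted}
If the system in Theorem~\ref{th:main} is weakly mixing, then there are $C,\gam>0$, depending only on $\zeta$, such that
\[
|S_N^x(f,\om)|\le C\|f\|_\infty\,N(\log N)^{-\gam}
\]
for all cylindrical $f$ of mean zero, all $x\in X_\zeta$, $\om\in\R$ and $N\ge2$.
\end{prop}

Section~\ref{sec:approx} contains the arithmetic lemma. In Section~\ref{sec:proof} it yields an alternative at every level $n$: either $\om$ is exponentially close to an integer, or cancellation occurs at some level between $n$ and $Kn$. In the first case the twisted averages of level $n$ are already exponentially small. In the second they shrink by a fixed factor by level $Kn$.

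\section{Approximate eigenvalues are close to eigenvalues}\label{sec:approx}

Let $A$ be an $s\times s$ integer matrix with no eigenvalue of modulus one. It may be singular, and it need not be diagonalizable. Fix $\bh\in\Z^s$ and put
\[
\Ek=\bigl\{\om\in\R:\ \|\om A^m\bh\|_\T\to0\text{ as }m\to\infty\bigr\},\qquad \delta=\frac1{1+\|A\|}.
\]

\begin{lemma}\label{lem:key}
For every $R>1$ there is an integer $K\ge3$ with the following property. If $\om\in\R$, $n\ge1$ and
\[
\|\om A^m\bh\|_\T<\delta\quad\text{for all }\ n\le m<Kn,
\]
then $\dist(\om,\Ek)\le R^{-n}$.
\end{lemma}

\begin{proof}
Let $G=\prod_{|\alpha|<1}(A-\alpha I)$, where $\alpha$ runs over the eigenvalues of $A$ in the open unit disk, repeated according to algebraic multiplicity. An empty product is $I$. The matrix $G$ is real and commutes with $A$. Its entries are algebraic integers in the splitting field $F$ of the characteristic polynomial of $A$. The kernel of $G$ is the stable subspace of $A$. As there are no eigenvalues on the unit circle, the range of $G$ is the unstable subspace. Hence there are $\kappa>0$ and $\lambda>1$ such that
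\begin{equation}\label{eq:expand}
\|A^kG\bz\|\ge\kappa\lambda^k\|G\bz\|,\qquad \bz\in\R^s,\ k\ge0.
\end{equation}
If $G\bh=0$, then $\Ek=\R$ and we are done, so let $G\bh\ne0$. Adding an integer to $\om$ affects neither the hypothesis nor the conclusion, so let $0\le\om<1$. Below, $C>1$ stands for constants that depend only on $A$ and $\bh$. In particular, they do not depend on $K$.

\smallskip
\noindent\textbf{Step 1: two almost parallel vectors.}
For $n\le m<Kn$ write $\om A^m\bh=\bp_m+\beps_m$ with $\bp_m\in\Z^s$ and $\|\beps_m\|<\delta$. For consecutive indices in this range, $\beps_{m+1}-A\beps_m=A\bp_m-\bp_{m+1}$ is an integer vector of norm less than $1$, so it is zero. Thus $A^k\beps_n=\beps_{n+k}$ for $k=(K-2)n$. Put
\[
\bx=GA^n\bh,\qquad \by=G\bp_n .
\]
Applying \eqref{eq:expand} to $\beps_n$ and to $\bh$, we get
\begin{equation}\label{eq:parallel}
\|\om\bx-\by\|=\|G\beps_n\|\le C\lambda^{-k},\qquad \|\bx\|\ge\kappa\|G\bh\|>0.
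\end{equation}

\smallskip
\noindent\textbf{Step 2: the vectors are parallel.}
Consider a minor
\[
\Delta=x_iy_j-x_jy_i=x_i(y_j-\om x_j)-x_j(y_i-\om x_i).
\]
It is an algebraic integer in $F$. The integer vectors $A^n\bh$ and $\bp_n$ have norm at most $C^n$, so $|\Delta|\le C^n\lambda^{-k}$ by \eqref{eq:parallel}. An automorphism of $F$ fixes these two vectors and replaces $G$ by one of finitely many matrices, so every conjugate of $\Delta$ has modulus at most $C^n$. The norm of $\Delta$ is therefore a rational integer with
\[
|N_{F/\Q}(\Delta)|\le\bigl(C^{[F:\Q]}\lambda^{-(K-2)}\bigr)^n .
\]
For $K$ large this is less than $1$, and so all the minors vanish. Hence $\by=\om'\bx$ for some $\om'\in\R$.

\smallskip
\noindent\textbf{Step 3: the ratio belongs to $\Ek$.}
The equality $\by=\om'\bx$ says that $\om'A^n\bh-\bp_n$ lies in the kernel of $G$. Thus $\om'A^{n+j}\bh-A^j\bp_n\to0$ as $j\to\infty$, which shows that $\om'\in\Ek$. Finally, by \eqref{eq:parallel},
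\[
|\om-\om'|=\frac{\|\om\bx-\by\|}{\|\bx\|}\le C\lambda^{-(K-2)n}\le R^{-n},
\]
provided that $\lambda^{K-2}\ge CR$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:qwm}}\label{sec:proof}

We assume from now on that $1$ is the only eigenvalue of $(X_\zeta,T,\mu)$. All constants depend only on $\zeta$.

\subsection{Return words}
Let $\Gamma\subset\Z^d$ be the group generated by the vectors $\ell(v)$ of all return words $v$. Choose a finite set $V$ of return words whose vectors already generate $\Gamma$, and let $c_v$ be the first letter of $v$. By primitivity, after replacing $\zeta$ by a power we may assume that
\begin{equation}\label{eq:good}
vc_v\ \text{ occurs in }\ \zeta(a)\quad\text{for all }v\in V,\ a\in\Ak .
\end{equation}
This changes neither the system nor its return words, and the new matrix still has no eigenvalue of modulus one.

\begin{lemma}\label{lem:alt}
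There are $\eta\in(0,\frac12]$ and an integer $K\ge3$ such that for all $\om\in\R$ and $n\ge1$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $\|\om\|_\T\le\theta^{-2n}$;
\item[(b)] $\bigl\|\om|\zeta^m(v)|\bigr\|_\T\ge\eta$ for some $v\in V$ and some $m$ with $n\le m<Kn$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a return word under $\zeta$ is a return word, so $\Sf\Gamma\subset\Gamma$. Take a basis $\bu_1,\dots,\bu_s$ of $\Gamma$, and define an integer matrix $A$ and an integer vector $\bh$ by $\Sf\bu_i=\sum_jA_{ij}\bu_j$ and $h_i=\langle\mathbf 1,\bu_i\rangle$, where $\mathbf 1=(1,\dots,1)$. The transpose of $A$ represents $\Sf$ on the span of $\Gamma$, so $A$ has no eigenvalue of modulus one. For all $m\ge0$,
\[
(A^m\bh)_i=\langle\mathbf 1,\Sf^m\bu_i\rangle,\qquad |\zeta^m(v)|=\langle\mathbf 1,\Sf^m\ell(v)\rangle .
\]
For every return word $v$, the vector $\ell(v)$ is an integer combination of the $\bu_i$. So if $\om\in\Ek$, then $e^{2\pi i\om}$ is an eigenvalue by Theorem~\ref{th:Host}. It follows that $\Ek=\Z$. Conversely, each $\bu_i$ is an integer combination of the $\ell(v)$, $v\in V$, whence
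\[
\|\om A^m\bh\|_\T\le C\max_{v\in V}\bigl\|\om|\zeta^m(v)|\bigr\|_\T
\]
for some $C\ge2$. Now take $\eta=\delta/C$ and apply Lemma~\ref{lem:key} with $R=\theta^2$.
\end{proof}

\subsection{Twisted averages over blocks}
Fix a cylindrical function $f$ of mean zero with $\|f\|_\infty\le1$. We call the words $\zeta^n(a)$, $a\in\Ak$, the \emph{$n$-blocks}. For a word $w=w_0\dots w_{|w|-1}$ put
\[
\Phi(w)=\sum_{j<|w|}e^{-2\pi ij\om}f(w_j),\qquad\text{and let}\qquad
M_n=M_n(\om)=\max_{a\in\Ak}\frac{|\Phi(\zeta^n(a))|}{|\zeta^n(a)|}.
\]
Since $\Phi(ww')=\Phi(w)+e^{-2\pi i\om|w|}\Phi(w')$, we have
\begin{equation}\label{eq:concat}
|\Phi(w)|\le M_n|w|\quad\text{whenever $w$ is a concatenation of $n$-blocks.}
\end{equation}

\begin{lemma}\label{lem:M}
There are $\tau\in(0,1)$ and $C_1\ge1$ such that for all $\om\in\R$ and $n\ge0$:
\begin{enumerate}
\item[(i)] $M_{n+1}\le M_n\le1$;
\item[(ii)] if $\bigl\|\om|\zeta^n(v)|\bigr\|_\T\ge\eta$ for some $v\in V$, then $M_{n+1}\le\tau M_n$;
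\item[(iii)] if $\|\om\|_\T\le\theta^{-2n}$, then $M_n\le C_1\tau^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The word $\zeta^{n+1}(a)=\zeta^n(\zeta(a))$ is a concatenation of $n$-blocks, so \eqref{eq:concat} applies.

(ii) By \eqref{eq:good}, this concatenation includes two copies of $\zeta^n(c_v)$ whose starting positions differ by $|\zeta^n(v)|$. Their joint contribution to $\Phi(\zeta^{n+1}(a))$ has modulus
\[
\bigl|1+e^{-2\pi i\om|\zeta^n(v)|}\bigr|\cdot|\Phi(\zeta^n(c_v))|\le2\cos(\pi\eta)\,M_n|\zeta^n(c_v)| .
\]
Estimating the other blocks by \eqref{eq:concat}, we obtain
\[
\frac{|\Phi(\zeta^{n+1}(a))|}{|\zeta^{n+1}(a)|}\le M_n\left(1-2(1-\cos\pi\eta)\frac{|\zeta^n(c_v)|}{|\zeta^{n+1}(a)|}\right).
\]
The last ratio is bounded below by a positive constant, by \eqref{eq:PF}.

(iii) As $f$ has mean zero, \eqref{eq:PF} gives $M_n(0)\le C\rho^n$. For $0\le j<|\zeta^n(a)|$ we have $|e^{-2\pi ij\om}-1|\le2\pi j\|\om\|_\T\le C\theta^{-n}$. Hence $M_n(\om)\le C\rho^n+C\theta^{-n}$. It remains to increase $\tau$, if necessary, so that $\tau\ge\max\{\rho,\theta^{-1}\}$.
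\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
By homogeneity we may assume $\|f\|_\infty\le1$. Let $n\ge1$. In case (a) of Lemma~\ref{lem:alt} we have $M_{Kn}\le M_n\le C_1\tau^n$, and in case (b) we have $M_{Kn}\le M_{m+1}\le\tau M_m\le\tau M_n$. Thus, for every $\om$,
\begin{equation}\label{eq:rec}
M_{Kn}\le\max\{\tau M_n,\ C_1\tau^n\}.
\end{equation}
Since $M_1\le1$ and $K^j\ge j+1$, induction gives $M_{K^j}\le C_1\tau^j$ for all $j\ge0$. Define $\gam>0$ by $\tau=K^{-\gam}$. Then, by monotonicity,
\[
M_n\le C_1\tau^{-1}n^{-\gam},\qquad n\ge1 .
\]

Now let $x\in X_\zeta$. By primitivity, the word $x_0\dots x_{N-1}$ occurs in some $\zeta^m(a)$ with $m\ge n$. Apart from at most $C\theta^n$ letters at its two ends, it is therefore a concatenation of $n$-blocks. By \eqref{eq:concat},
\[
|S_N^x(f,\om)|=|\Phi(x_0\dots x_{N-1})|\le M_nN+C\theta^n .
\]
The choice $n=\lceil\frac12\log_\theta N\rceil$ completes the proof.
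\end{proof}

\subsection{Conclusion}
The two remaining deductions are standard; see \cite{Hof} and \cite[Lemma 3.1]{BS} for the first, and compare \cite{Forni} for the second.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r<r_0=1/144$ and $N=\lfloor1/(6r)\rfloor$, so that $N\ge r^{-1/2}$. If $t\in B_r(\om)$ and $0\le j<N$, then $e^{2\pi ij(t-\om)}$ has real part at least $\frac12$. Hence
\[
\frac{N^2}4\,\sig_f(B_r(\om))\le\int_\T\Bigl|\sum_{j=0}^{N-1}e^{2\pi ij(t-\om)}\Bigr|^2d\sig_f(t)=\int_{X_\zeta}|S_N^x(f,\om)|^2\,d\mu(x).
\]
By Proposition~\ref{prop:twisted}, $\sig_f(B_r(\om))\le C\|f\|_\infty^2(\log(1/r))^{-2\gam}$, which implies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qwm}]
Write $S_N(f,t)$ for the function $x\mapsto S_N^x(f,t)$. By the definition of $\sig_{f,g}$,
\[
\sum_{k=0}^{N-1}|\langle U^kf,g\rangle|^2=\int_\T\overline{\langle S_N(f,t),g\rangle}\;d\sig_{f,g}(t).
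\]
The total variation of $\sig_{f,g}$ is at most $\|f\|_2\|g\|_2$. By Proposition~\ref{prop:twisted}, the modulus of the integrand is at most $C\|f\|_\infty\|g\|_2\,N(\log N)^{-\gam}$. The theorem follows.
\end{proof}

\end{document}
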